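\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathbb O}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\sss}{\mathsf s}
\newcommand{\bb}{\mathsf b}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\B}{\mathbf B}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
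\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Path-by-path uniqueness for Coulomb interacting Brownian motions]{Path-by-path uniqueness for Coulomb interacting Brownian motions in dimensions $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider infinitely many Brownian particles in $\R^d$, $d\ge3$, that repel each other by the Coulomb force at an arbitrary inverse temperature $\beta>0$. For almost every configuration of a Coulomb random point field and almost every sample of the Brownian motions, we prove that the equation of motion has exactly one solution whose displacements grow slowly at spatial infinity. Competing solutions need not be adapted, and nothing is assumed about their law. This single growth condition replaces the five constraints in the uniqueness theorem of H.~Osada and S.~Osada.

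The solution is strong, and its unlabeled process is reversible. Finite-domain dynamics driven by the same Brownian motions converge to it almost surely, at a polynomial rate.

The proof rests on a form bound for the largest eigenvalue of the linearized drift, which is combined with a fractional moment expansion.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Coulomb random point fields; infinite-dimensional stochastic differential equations; path-by-path uniqueness; Witten Laplacian.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the uniqueness of solutions of the infinite-dimensional stochastic differential equation (ISDE) of a Coulomb gas. Let $d\ge3$. The Coulomb potential and the Coulomb force are
\[
\Psi(x)=\frac{1}{(d-2)|x|^{d-2}},\qquad F(x)=-\nabla\Psi(x)=\frac{x}{|x|^d}.
\]
Let $\beta>0$, and let $\Phi$ be a quadratic potential, which represents a uniform neutralizing background. The \emph{Coulomb interacting Brownian motion} is described by
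\begin{equation}\label{e:intro}
X^i_t=x^i+B^i_t+\frac\beta2\int_0^t\Big(-\nabla\Phi(X^i_u)+\lim_{\ell\to\infty}\sum_{j\ne i,\ |X^j_u|<\ell}F(X^i_u-X^j_u)\Big)du,\qquad i\in\N .
\end{equation}
Its equilibrium states are the Coulomb random point fields (RPFs).

The main theorem of H.~Osada and S.~Osada \cite[Theorem 2.3]{OO} provides, for $d\ge2$ and almost every initial configuration of a Coulomb RPF $\mu$, a strong solution of \eqref{e:intro} that is unique under five constraints, called (SIN), (NBJ), (AC), (MF) and (IFC). Condition (AC) asks that the law of the configuration at every time be absolutely continuous with respect to a given tail component of $\mu$. Condition (IFC) asks that an infinite family of auxiliary equations, built from the solution itself, be uniquely solvable. Neither can be read off from a trajectory. The convergence of finite systems in \cite{OO} is in law and comes without a rate.

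For all $d\ge3$ and $\beta>0$ we prove the following.
\begin{itemize}
\item For almost every initial configuration and almost every sample of the noise, \eqref{e:intro}, read as a deterministic integral equation, has exactly one collision-free solution such that, for every $T$,
\[
\sup_{t\le T}|X^i_t-x^i|\le\exp\big\{O\big((\log|x^i|)^{1/20}\big)\big\}\qquad(i\to\infty)
\]
(Theorem~\ref{t:main}). Any power of $\log|x^i|$ is thus allowed. No bound on the distances between the particles is assumed.
\item The finite-domain dynamics of radius $R$ approximate this solution almost surely, with error at most $R^{-c}$ (Theorem~\ref{t:rate}).
\end{itemize}
The first statement is \emph{path-by-path} uniqueness in the sense of Davie \cite{Davie}. It implies pathwise uniqueness and uniqueness in law under the same growth condition. The proof is direct and uses no tail $\sigma$-fields.

The following heuristic shows why Gronwall's lemma is not enough. The closest pair in a ball of radius $R$ is at distance about $(\log R)^{-1/(d-2)}$, so the Lipschitz constant of the drift there is about $(\log R)^{d/(d-2)}$. Its exponential exceeds every power of $R$, whereas the influence of the exterior of the ball decays only like a power of $R$. We therefore estimate the amplification of errors along the random trajectory.

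The theorems have limits. We do not treat $d=2$, variable diffusion matrices or non-quadratic $\Phi$, all of which are admitted in \cite{OO}. We also do not know whether the growth condition can be removed. See Remarks~\ref{r:compare} and~\ref{r:two}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{s:setup} contains the statements and a discussion of earlier work, and Section~\ref{s:ex} contains examples. Section~\ref{s:eq} gives estimates in equilibrium, and Section~\ref{s:det} gives deterministic estimates for arbitrary solutions. The form bound is proved in Section~\ref{s:form} and is turned into a stability estimate in Section~\ref{s:stab}. The theorems are proved in Section~\ref{s:proof}. The Appendix verifies our assumptions for the periodic gas.

\section{Setup and main theorems}\label{s:setup}

\subsection{Configurations and the drift}
We write $S(z,r)$ for the open ball with center $z$ and radius $r$, and put $S_r=S(0,r)$ and $\la z\ra=1+|z|$. A configuration $\sss$ is a locally finite subset of $\R^d$, identified with its counting measure. The space of configurations carries the vague topology, and an RPF is a probability measure on it. For a sequence $\y=(y^i)$ we write $\mathsf y=\sum_i\delta_{y^i}$ and $y^{ij}=y^i-y^j$. We fix a measurable label $\mathfrak l$, which enumerates the points of each configuration.

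Let $\Phi$ be a polynomial of degree at most two, and put $\kappa=\Delta\Phi$. Fix a smooth, radial, radially non-increasing function $\theta\ge0$ with $\theta=1$ on $S_1$ and $\{\theta>0\}=S_2$. Whenever the limit exists, we set
\begin{equation}\label{e:b}
\bb(u,\sss)=-\nabla\Phi(u)+\lim_{\ell\to\infty}\sum_{y\in\sss,\ y\ne u}\theta(y/\ell)F(u-y).
\end{equation}
We call $\sss$ \emph{summable} if the convergence is locally uniform in $u$. The ISDE that we study is
\begin{equation}\label{e:isde}
Y^i_t=x^i+B^i_t+\frac\beta2\int_0^t\bb(Y^i_u,\mathsf Y_u)\,du,\qquad i\in\N .
\end{equation}
The function $\theta(\cdot/\ell)$ is an average of the indicators of the balls $S_r$, $\ell\le r\le2\ell$. So \eqref{e:b} equals the sharply truncated limit in \eqref{e:intro} whenever the latter exists, and every solution of \eqref{e:intro} solves \eqref{e:isde}.

The letters $C$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d,\beta,\Phi,\theta$.

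\subsection{Assumptions}
Let $\mu$ be an RPF with the following properties.

\smallskip\noindent\textbf{(A1)}
We have $\sup_z\E_\mu[\sss(S(z,1))]<\infty$, and $\liminf_{R\to\infty}R^{-d}\sss(S_R)>0$ for $\mu$-a.e.\ $\sss$.

\smallskip\noindent\textbf{(A2)}
$\mu$-a.e.\ $\sss$ is summable. For every ball $D$, conditionally on $\sss|_{D^c}$ and on $\sss(D)=n$, the points in $D$, in random order, have the law $\pi_D\propto e^{-\beta\HH}d\y$ on
$\OO=\{\y\in D^n:y^i\ne y^j\text{ for }i\ne j\}$, where
\begin{equation}\label{e:H}
\HH(\y)=\sum_{i<j}\Psi(y^{ij})+\sum_i\Phi_D(y^i),\qquad-\nabla\Phi_D=\bb(\cdot,\sss|_{D^c})\ \text{ on }D .
\end{equation}

\smallskip
Thus (A2) is the canonical Dobrushin--Lanford--Ruelle equation for the force $\bb$. Note that $\Delta\Phi_D=\kappa$ on $D$. We assume neither translation invariance nor tail triviality.

\subsection{Path-by-path uniqueness: Theorem \ref{t:main}}
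Put
\[
\gamma(r)=\exp\big\{(\log(e+r))^{1/20}\big\}.
\]
This function grows faster than every power of $\log r$ and more slowly than every power of $r$.

\begin{definition}
Let $\x=(x^i)$ enumerate a configuration, and let $\B=(B^i)$ be continuous paths starting at $0$. A \emph{solution} of \eqref{e:isde} is a family $\Y=(Y^i)$ of continuous paths on $[0,\infty)$ that never meet, such that each $\bb(Y^i_t,\mathsf Y_t)$ exists for a.e.\ $t$, is locally integrable in $t$, and \eqref{e:isde} holds. A solution is \emph{tempered} if for every $T$ there is an $m<\infty$ with
\begin{equation}\label{e:temp}
\sup_{t\le T}|Y^i_t-x^i|\le\gamma(|x^i|)^m\qquad\text{for all }i .
\end{equation}
\end{definition}

Let $P_{\rm Br}$ be the law of a sequence of independent standard Brownian motions in $\R^d$.

\begin{theorem}[Path-by-path uniqueness]\label{t:main}
Let $d\ge3$ and $\beta>0$, and assume {\rm(A1)} and {\rm(A2)}.
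\begin{enumerate}
\item[(i)] For $\mu\otimes P_{\rm Br}$-a.e.\ $(\sss,\B)$, equation \eqref{e:isde} with $\x=\mathfrak l(\sss)$ has exactly one tempered solution $\X=\X(\x,\B)$.
\item[(ii)] $\X$ is a strong solution, that is, $\X_t$ is a.s.\ a measurable function of $\x$ and $(\B_u)_{u\le t}$. The unlabeled process $\mathsf X$ is stationary and reversible, with one-time law $\mu$.
\end{enumerate}
\end{theorem}

By (ii), $\X$ also solves \eqref{e:intro} if the sharply truncated sums converge $\mu$-a.s. To state a consequence for weak solutions, define
\begin{equation}\label{e:Xi}
\Xi(\sss)=\sup_{y\in\sss}\frac{|\bb(y,\sss)|}{\gamma(|y|)} .
\end{equation}
We show in Section~\ref{s:eq} that $\Xi$ has finite moments of all orders under $\mu$.

\begin{corollary}\label{c:weak}
Under the assumptions of Theorem~\ref{t:main}, let $(\Y,\B)$ be a collision-free weak solution of \eqref{e:isde} whose initial law is absolutely continuous with respect to $\mu\circ\mathfrak l^{-1}$. Then $\Y=\X(\Y_0,\B)$ a.s.\ under any one of the following conditions.
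\begin{enumerate}
\item[(a)] $\Y$ is a.s.\ tempered.
\item[(b)] $\int_0^T\Xi(\mathsf Y_t)\,dt<\infty$ a.s.\ for every $T$.
\item[(c)] For a.e.\ $t$, the law of $\mathsf Y_t$ has a density $\varphi_t$ with respect to $\mu$, and $t\mapsto\|\varphi_t\|_{L^q(\mu)}$ is locally integrable for some $q>1$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{r:compare}
By (c), the stationary solution of \cite{OO} coincides with $\X$ whenever both are defined. Condition (AC) of \cite{OO} implies that $\Xi(\mathsf Y_t)<\infty$ for a.e.\ $t$, while (b) asks that this quantity be integrable in time. We do not know whether the constraints of \cite{OO} imply \eqref{e:temp}, so we do not claim that one uniqueness class contains the other.
\end{remark}

\subsection{Finite-domain approximation: Theorem \ref{t:rate}}
From now on, $R$ runs through the powers of $2$. Put $\sigma=\theta(\cdot/R)$, and let $\X^R$ solve
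\begin{equation}\label{e:XR}
dX^{R,i}_t=\sigma(X^{R,i}_t)\,dB^i_t+\Big\{(\sigma\nabla\sigma)(X^{R,i}_t)+\frac\beta2\sigma^2(X^{R,i}_t)\,\bb(X^{R,i}_t,\mathsf X^R_t)\Big\}dt,\qquad\X^R_0=\mathfrak l(\sss).
\end{equation}
The particles outside $S_{2R}$ do not move, so this is a finite-dimensional SDE. Inside $S_R$ it agrees with \eqref{e:isde}.

\begin{theorem}[Polynomial rate]\label{t:rate}
Under the assumptions of Theorem~\ref{t:main}, for every $T$ there is a non-random $c=c(T)>0$ such that, $\mu\otimes P_{\rm Br}$-a.s., for all sufficiently large $R$,
\[
\max_{i:\,|x^i|\le R^c}\ \sup_{t\le T}|X^{R,i}_t-X^i_t|\le R^{-c}.
\]
\end{theorem}

\subsection{Related works and positioning}\

\smallskip\noindent\textbf{Interacting Brownian motions.}
Lang \cite{Lang} and Fritz \cite{Fritz} solved ISDEs with finite-range interactions by direct estimates. For long-range forces, Osada \cite{Osada} constructed weak solutions from logarithmic derivatives, and S.~Osada \cite{SOsada} has recently done so under very general hypotheses. Strong solutions and constrained uniqueness come from the tail $\sigma$-field method of Osada and Tanemura \cite{OT,KOT}. Its application to Coulomb RPFs in \cite{OO} is the work closest to ours.

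In one dimension, Tsai \cite{Tsai} proved pathwise uniqueness for Dyson's model in an explicit class of paths, and Assiotis and Li \cite{AL} have extended his approximation results. Their arguments use the order of the particles. Theorem~\ref{t:main} gives an explicit uniqueness class for a system with no such monotonicity.

\smallskip\noindent\textbf{Coulomb RPFs.}
Limit points of finite Coulomb gases were constructed by Armstrong and Serfaty \cite{AS} and by Thoma \cite{Thoma}. Their conditional laws are studied in \cite{OO} and, for $d=2$, by Lebl\'e \cite{Leble}. The first two bounds of our Lemma~\ref{l:static} are versions of estimates of Thoma, and we derive them from (A2) by his isotropic averaging. The use of harmonicity in an integration by parts, as in \eqref{e:ward}, appears in \cite[Section 4]{OO}.

\smallskip\noindent\textbf{Key difficulties and techniques.}
Bounding a derivative flow by the exponential of a time-integrated eigenvalue is classical; see for example \cite{Li}. To control this exponential we use the positivity of the Witten Laplacian on one-forms, whose use in statistical mechanics goes back to Helffer and Sj\"ostrand \cite{HS}. We combine it with Earnshaw's observation that a Coulomb Hessian has traceless blocks. The result controls moments of order $p<1$ only. We therefore expand in fractional moments, an idea taken from Aizenman and Molchanov \cite{AM}. The kernel $\nabla F$ decays like $|x|^{-d}$, and its $p$-th power is not summable. Measuring the difference of two solutions modulo a common translation improves the decay to $|x|^{-d-1/2}$, which is enough.

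\smallskip\noindent\textbf{Sketch of the proof strategy.}
A bound on the displacements of a solution forces a lower bound on the distances between its particles (Lemma~\ref{l:sep}). The form bound (Proposition~\ref{p:form}) concerns only the stationary process $\X^R$. Together they show that, near the origin, every tempered solution is close to a translate of $\X^R$ (Proposition~\ref{p:stab}). The exceptional event does not depend on the competing solution, and this is why uniqueness holds path by path. The translation is removed in Section~\ref{s:proof}.

\section{Concrete examples}\label{s:ex}

\begin{example}[Periodic approximation]\label{x:per}
Let $c_d$ be the area of the unit sphere. On the cubic torus of volume $N$, let $G_N$ be the solution of $-\Delta G_N=c_d(\delta_0-1/N)$ with mean zero. Take $N$ points with density proportional to $\exp\{-\beta\sum_{i<j}G_N(x^{ij})\}$, and let $\mu^N$ be the law of their periodic extension to $\R^d$. This is \cite[Example 3.2]{OO}. The $\mu^N$ are translation invariant with intensity one, and hence tight.
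\end{example}

\begin{proposition}\label{p:per}
For $d\ge3$ and $\beta>0$, every limit point $\mu$ of $(\mu^N)$ satisfies {\rm(A1)} and {\rm(A2)} with $\Phi(x)=c_d|x|^2/(2d)$. Moreover, for $\mu$-a.e.\ initial configuration and all paths satisfying \eqref{e:temp}, equation \eqref{e:isde} is equivalent to the translation-invariant equation
\begin{equation}\label{e:trans}
Y^i_t=x^i+B^i_t+\frac\beta2\int_0^t\lim_{\ell\to\infty}\sum_{j\ne i}\theta(Y^{ij}_u/\ell)\frac{Y^{ij}_u}{|Y^{ij}_u|^d}\,du .
\end{equation}
\end{proposition}

The proof is in the Appendix. Theorem~\ref{t:main} therefore applies to \eqref{e:trans} in every dimension $d\ge3$ and at every temperature.

\begin{remark}
For bulk limits of the gas confined by $\Phi(x)=|x|^2/2$, density bounds of the type (A1) are proved in \cite{AS,Thoma}, and (A2) is the description of the conditional laws given in \cite[Section 5]{OO}, with a sharp truncation in place of $\theta$. Our proofs do not use these results.
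\end{remark}

\section{Estimates in equilibrium}\label{s:eq}

We assume (A1) and (A2) in Sections~\ref{s:eq}--\ref{s:proof}.

\subsection{Numbers, distances and forces}

\begin{lemma}\label{l:static}
There is a constant $K_0$ such that, for all $z\in\R^d$ and $r\ge1$,
\begin{align}
&\mu\big(\sss(S(z,r))\ge K_0r^d\big)\le Ce^{-r},\label{e:s1}\\
&\mu\big(|y-y'|\le1/r\text{ for some distinct }y\in\sss\cap S(z,1),\ y'\in\sss\big)\le Ce^{-cr},\label{e:s2}\\
&\mu\big(|\bb(y,\sss)|\ge r^2\text{ for some }y\in\sss\cap S(z,1)\big)\le Ce^{-cr}.\label{e:s3}
\end{align}
\end{lemma}

\begin{proof}
Condition as in (A2). Let $\y+\xi$ be obtained by moving a prescribed set of particles by independent vectors, uniform on a ball centered at $0$. Suppose that, for all $\y$ in a set $\mathcal A$, these moves stay in $D$ and
$\E_\xi\,e^{-\beta(\HH(\y+\xi)-\HH(\y))}\ge M$. Multiplying by $e^{-\beta\HH(\y)}$ and integrating over $\mathcal A$, we get
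\begin{equation}\label{e:avg}
\pi_D(\mathcal A)\le1/M .
\end{equation}
By Jensen's inequality we may take $M=e^{\beta G}$ if the mean of $\HH$ drops by at least $G$. No pair term increases in the mean, because $\Psi$ is superharmonic.

For \eqref{e:s1}, let $D=S(z,\lambda r)$, and move $k$ given particles of $S(z,r)$ uniformly on $S_{(\lambda-1)r}$. Each of their mutual interactions is at least $\Psi(2r)$ before the move. Its mean after the move is at most $\Psi(2r)/2$ if $\lambda=\lambda(d)$ is large. The mean of $\HH$ therefore drops by at least $\binom k2\Psi(2r)/2-Ckr^2$, which exceeds $cK_0k$ if $k\ge K_0r^d$ and $K_0$ is large. There are at most $2^{\sss(D)}$ choices of the $k$ particles. Hence, for $K_0$ large and $k\ge K_0r^d$,
\[
\mu\big(\sss(S(z,r))=k,\ \sss(S(z,\lambda r))\le2\lambda^dk\big)\le e^{-k}.
\]
We sum this bound over $k$ and over the radii $\lambda^jr$, $j\ge0$. Outside an event of probability $Ce^{-r}$, the inequality $\sss(S(z,r))\ge K_0r^d$ then implies $\sss(S(z,\lambda^jr))\ge2^jK_0(\lambda^jr)^d$ for all $j$. By (A1) and Markov's inequality, the latter has probability zero. This proves \eqref{e:s1}. In particular, the moments of $\sss(S(z,3))$ are bounded uniformly in $z$.

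For \eqref{e:s2}, take $D=S(z,3)$ and move $y$ uniformly on $S_1$. The mean of $\HH$ drops by at least $\Psi(1/r)-C$. Apply \eqref{e:avg} and sum over the pairs in $D$.

For \eqref{e:s3}, we may assume by \eqref{e:s2} that no other point is within $1/r$ of $y$. If $y$ is moved by $\xi\in S_{1/r}$, then $\HH$ changes by $\varphi(\xi)+\kappa|\xi|^2/(2d)$, where $\varphi$ is harmonic, $\varphi(0)=0$ and $|\nabla\varphi(0)|\ge r^2$. The mean value property and the gradient estimate for harmonic functions give
$\E_\xi\varphi_-=\frac12\E_\xi|\varphi|\ge cr$. Hence $\E_\xi e^{-\beta\varphi}\ge e^{c\beta r}-1$. Apply \eqref{e:avg} and sum over the particles in $S(z,3)$.
\end{proof}

By \eqref{e:s3}, $\mu(\Xi>u)\le C\sum_{z\in\Z^d}\exp\{-c(u\gamma(|z|))^{1/2}\}$ for $u\ge1$. So $\Xi$ has finite moments of all orders.

Fix $T>0$ and write $\x=\mathfrak l(\sss)$. By Lemma~\ref{l:static}, the Gaussian tails of Brownian H\"older norms and the Borel--Cantelli lemma, there are a constant $K$ and an a.s.\ finite random number $m$ such that
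\begin{align}
&\sss(S(z,r))\le Kr^d&&\text{whenever }r\ge\gamma(|z|)^m,\label{e:G1}\\
&|x^{ij}|\ge\gamma(|x^i|)^{-m}&&\text{for all }i\ne j,\label{e:G2}\\
&|B^i_t-B^i_u|\le\gamma(|x^i|)^m|t-u|^{2/5}&&\text{for all }i\text{ and }t,u\le T.\label{e:G3}
\end{align}

\subsection{Integration by parts}
Let $v$ be a compactly supported Lipschitz vector field on $\OO\subset\R^{dn}$. Two integrations by parts give Bochner's identity
\begin{equation}\label{e:bochner}
\int(\dv v-\beta v\cdot\nabla\HH)^2d\pi_D=\int\Big\{\sum_{a,b}\partial_av_b\,\partial_bv_a+\beta\,v\cdot\nabla^2\HH\,v\Big\}d\pi_D ,
\end{equation}
where $a,b$ run over the $dn$ coordinates.

Let $\phi=\theta(\cdot/r)$ with $r\ge1$, and let $D=S_{3r}$. The density of $\pi_D$ vanishes to infinite order at collisions, so \eqref{e:bochner} also applies to $v=(\phi(y^i)e)_i$ with $e\in\R^d$. We sum over an orthonormal basis of vectors $e$ and use $\Delta\Psi=0$ and $\Delta\Phi_D=\kappa$. This gives
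\[
\E_\mu\Big|\sum_{y\in\sss}\big\{\nabla\phi(y)+\beta\phi(y)\bb(y,\sss)\big\}\Big|^2=\E_\mu\sum_{y\in\sss}\big\{|\nabla\phi(y)|^2+\beta\kappa\phi(y)^2\big\}\le Cr^d .
\]
Since $d/2\le d-1$, it follows that
\begin{equation}\label{e:ward}
\E_\mu\Big|\sum_{y\in\sss}\theta(y/r)\,\bb(y,\sss)\Big|\le Cr^{d-1}.
\end{equation}

\subsection{The finite-domain dynamics}

\begin{lemma}\label{l:XR}
Equation \eqref{e:XR} has a.s.\ a global, collision-free strong solution. The process $\mathsf X^R$ is stationary and reversible with one-time law $\mu$. Almost surely, for all large $R$,
\begin{equation}\label{e:XRdisp}
\int_0^T\Xi(\mathsf X^R_t)\,dt\le\gamma(R),\qquad\sup_i\sup_{t\le T}|X^{R,i}_t-x^i|\le\gamma(R)^3 .
\end{equation}
\end{lemma}

\begin{proof}
Condition as in (A2) with $D=S_{2R}$. The coefficients of \eqref{e:XR} are smooth and elliptic on $\OO$. So there is a unique strong solution up to the exit time from $\OO$. It is the $\pi_D$-symmetric diffusion associated with the closure of
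\begin{equation}\label{e:form}
\mathcal E(f)=\frac12\int\sum_i\sigma(y^i)^2|\nabla_if|^2\,d\pi_D,\qquad f\in C^\infty_0(\OO).
\end{equation}
Consider the usual functions that cut off the $\epsilon$-neighborhoods of $\partial D$ and of the collisions. Their energy is $O(\epsilon)+O(\epsilon^{d-2})$, because $\sigma$ is Lipschitz and vanishes on $\partial D$, and $\pi_D$ has a bounded density. Thus $1$ lies in the domain and has energy zero. The diffusion is therefore conservative \cite[Section 1.6]{FOT}, which proves the first two assertions.

The first inequality in \eqref{e:XRdisp} fails with probability at most $T\,\E_\mu\Xi/\gamma(R)$, and this is summable over dyadic $R$. By Gaussian tail bounds, the martingale parts of the $O(R^d)$ moving particles are eventually all bounded by $\gamma(R)$. Each drift is at most $C+C\gamma(2R)\,\Xi(\mathsf X^R_t)$. The second inequality follows.
\end{proof}

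\section{Deterministic estimates for solutions}\label{s:det}

In this section we fix a sample such that $\sss$ is summable and \eqref{e:G1}--\eqref{e:G3} hold.

\begin{definition}
An \emph{$(R,m)$-solution} is a family $\Y$ of continuous paths on $[0,T]$ that never meet, start at $\x$, satisfy \eqref{e:isde} for the labels with $|x^i|\le R/3$, and obey
\begin{equation}\label{e:Rm}
\sup_{t\le T}|Y^j_t-x^j|\le\gamma(|x^j|\vee R)^m\qquad\text{for all }j .
\end{equation}
\end{definition}

A tempered solution is an $(R,m)$-solution for some $m$ and all $R$. By Lemma~\ref{l:XR}, $\X^R$ and $\X^{2R}$ are a.s.\ $(R,4)$-solutions for large $R$.

We write $g$ for any quantity of the form $\gamma(R)^{m'}$, where $m'$ may depend on the sample and on $m$, but not on $R$ or on the $(R,m)$-solution. All statements below hold for $R$ large, with a threshold that has the same dependence.

\subsection{The far field}
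Fix $c\in(0,1)$, let $R^c\le\rho\le R$, and put
\[
\mathsf h_\rho(u,\y)=\lim_{\ell\to\infty}\sum_{j:\,|x^j|>\rho}\theta(y^j/\ell)F(u-y^j),\qquad\Sigma_\rho=\nabla\mathsf h_\rho(0,\x).
\]

\begin{lemma}\label{l:far}
Let $\y$ satisfy the bound \eqref{e:Rm}. If $\mathsf h_\rho(\cdot,\y)$ exists at one point of $S_{\rho/2}$, then it exists on $S_{\rho/2}$, and there
\begin{equation}\label{e:far}
|\nabla\mathsf h_\rho(u,\y)-\nabla\mathsf h_\rho(u,\x)|\le\frac g\rho,\qquad|\nabla\mathsf h_\rho(u,\x)-\Sigma_\rho|\le\frac{C|u|}\rho,\qquad|\Sigma_\rho|\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $|u|\le\rho/2$ and $|y|\ge3\rho/4$, the gradients of $\theta(y/\ell)\nabla F(u-y)$ in $u$ and in $y$ are at most $C|y|^{-d-1}$, uniformly in $\ell$. By \eqref{e:G1},
\[
\sum_{|x^j|>\rho}|x^j|^{-d-1}\le C/\rho,\qquad\sum_{|x^j|>\rho}\gamma(|x^j|\vee R)^m|x^j|^{-d-1}\le g/\rho .
\]
The truncated sums for $\x$ are harmonic and converge locally uniformly, so their gradients converge. By dominated convergence, the gradients of the truncated sums for $\y$ converge as well. This gives the existence statement and the first two bounds.

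By summability, the harmonic function $\mathsf h_\rho(u,\x)-\sum_{|x^j|>\rho}\theta(x^j/\rho)F(u-x^j)$ tends to $0$ uniformly on $S_1$ as $\rho\to\infty$. So does its gradient at $0$. The gradient of the subtracted sum is bounded by \eqref{e:G1}. This gives the last bound.
\end{proof}

\subsection{Separation of the particles}

\begin{lemma}\label{l:sep}
Every $(R,m)$-solution satisfies $|Y^{ik}_t|\ge1/g$ for all $t\le T$, $|x^i|\le R/4$ and $k\ne i$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a short-range force.}
Fix $i$. Split $F=\theta F+(1-\theta)F$ in \eqref{e:b}. By \eqref{e:G1} and Lemma~\ref{l:far} with $\rho=R$, the part of $\bb(u,\mathsf Y_t)$ that comes from $\Phi$ and $(1-\theta)F$ is $g$-Lipschitz in $u\in S_{R/2}$. A particle that ever comes within distance $1$ of $Y^i$ always stays within distance $g$ of it. We subtract from all paths the time integral of this part of the drift of $Y^i$, which changes no relative position. Each such particle then satisfies
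\[
Y^j_t=\omega^j_t+\frac\beta2\int_0^t\sum_{k\ne j}(\theta F)(Y^{jk}_u)\,du,\qquad|\omega^j_t-\omega^j_u|\le n|t-u|^{2/5},
\]
where $n\le g$ is a large integer. We may also assume that $S(Y^i_t,3)$ never contains more than $n$ particles, and that at time $0$ these are $1/n$-separated.

Let $\epsilon=n^{-M}$, where $M=M(d)$ is large, and put $\varrho^j=1-|Y^{ji}|$. We claim that $|Y^{jk}_t|>\epsilon\varrho^j_t$ for all $j\ne k$ and all $t\le T$. The case $j=i$ proves the lemma. If the claim fails, let $t>0$ be the first time of equality, for a pair $(j,k)$. Put
\[
\zeta=\varrho^j_t,\qquad r=|Y^{jk}_t|=\epsilon\zeta>0,\qquad\tau=n^{4d+3}r^d .
\]
We work on the time interval $[(t-\tau)_+,t]$.

\emph{Step 2: an isolated cluster.}
Since $2d/5\ge6/5$ and $r\le\epsilon$, each $\omega^l$ varies by at most $n\tau^{2/5}\le\epsilon^{1/6}r$ on this interval. While $\varrho^l\ge\zeta/4$, particle $l$ is at distance at least $r/4$ from all others, so its drift is at most $Cnr^{1-d}$. During such a period it moves by at most $\sqrt\epsilon\,\zeta$. This applies to $l=i$. Hence it applies to every particle during every stay in the ball $S(Y^j_t,\zeta/2)$.

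At time $t$, there is an empty spherical shell around $Y^j_t$ of width $\zeta/(16n)$, with radii in $[\zeta/8,\zeta/4]$. Let $\mathcal C$ be the set of particles that it encloses. Then $j,k\in\mathcal C$. By the preceding paragraph, $\mathcal C$ stays at distance at least $\zeta/(32n)$ from all other particles during the whole interval.

\emph{Step 3: the energy of the cluster.}
For $l\in\mathcal C$ put $\tilde Y^l_u=Y^l_u-\omega^l_u+\omega^l_t$, and let $\mathcal G(\y)=\sum_{l<l'\in\mathcal C}\Psi(y^{ll'})$. The paths $\tilde Y^l$ are $C^1$, and Step 2 gives
\[
\frac d{du}\tilde Y^l=-\frac\beta2\nabla_l\mathcal G(\tilde\Y)+O(n^d\epsilon^{1/6}r^{1-d}).
\]
Suppose that $\mathcal G\ge\Psi(r)$. Then some pair is at distance $\delta\le n^2r$. Consider the hyperplane that bisects this pair, and add up the normal components of the forces on the particles on one side of it. Forces within that side cancel, and the forces across the hyperplane all have the same sign. Hence $\sum_l|\nabla_l\mathcal G|\ge\delta^{1-d}$, and so $|\nabla\mathcal G|\ge n^{-2d}r^{1-d}$. For $M$ large we obtain
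\[
\frac d{du}\mathcal G(\tilde\Y_u)\le-\frac\beta4n^{-4d}r^{2-2d}\qquad\text{whenever }\mathcal G(\tilde\Y_u)\ge\Psi(r).
\]
The condition holds at $u=t$, and therefore on the whole interval. If $t\ge\tau$, then $\mathcal G(\tilde\Y_{t-\tau})\ge\frac\beta4n^3r^{2-d}$. But all distances in $\mathcal C$ are at least $r/8$, so $\mathcal G\le Cn^2r^{2-d}$, a contradiction. If $t<\tau$, then two particles of $\mathcal C$ are within $2n^2r<1/n$ at time $0$, which is again a contradiction.
\end{proof}

\section{A form bound for the linearized drift}\label{s:form}

In Sections~\ref{s:form} and~\ref{s:stab} we fix $c_0\in(0,1)$ and put
\begin{equation}\label{e:scales}
\rho=R^{c_0},\qquad L=\log\rho,\qquad\Gamma=\exp(L^{1/15}),\qquad F^<=\theta\Big(\frac\cdot{20\Gamma}\Big)F,\qquad F^>=F-F^< .
\end{equation}
For large $R$ we have $g\le\Gamma$, and every fixed power of $\Gamma$ is $\rho^{o(1)}$. The constants $C$ do not depend on $c_0$.

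\subsection{Regular configurations}
Condition as in (A2) with $D=S_{2R}$. For $\y\in\OO$ define symmetric matrices on $(\R^d)^n$ by
\[
A=-\frac\beta2\nabla^2\HH,\qquad(A^<v)^i=\frac\beta2\sum_{j\ne i}\nabla F^<(y^{ij})(v^i-v^j).
\]
The off-diagonal blocks of $A$ are $-\frac\beta2\nabla F(y^{ij})$ and have trace zero. The diagonal blocks have trace $-\beta\kappa/2$. We say that $v$ is \emph{carried by} a set if $v^i=0$ whenever $y^i$ lies outside that set. We call $\y$, completed by the points outside $D$, \emph{regular} if
\begin{enumerate}
\item[(R1)] the points in $S_{3\rho}$ are $1/\Gamma$-separated;
\item[(R2)] $S(u,r)$ contains at most $2^dKr^d$ points whenever $|u|\le3\rho$ and $r\ge\Gamma$;
\item[(R3)] $|v\cdot(A-A^<)v|\le C_1L|v|^2$ for all $v$ carried by $S_{2\rho}$.
\end{enumerate}

\begin{lemma}\label{l:reg}
There is a constant $C_1$ such that a.s., for all large $R$, the configuration $\X^R_t$ is regular for all $t\le T$.
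\end{lemma}

\begin{proof}
(R1) follows from Lemma~\ref{l:sep}, and (R2) from \eqref{e:G1} and \eqref{e:XRdisp}. For (R3), note that $|\nabla F^>(x)|\le C(\Gamma+|x|)^{-d}$. By (R2), the labels with $|x^j|\le4\rho$ contribute to $A-A^<$ a matrix whose rows in $S_{2\rho}$ have absolute sums at most $CL$. The other labels and $\Phi$ contribute only to the diagonal, and this contribution is bounded by Lemma~\ref{l:far} with radius $4\rho$.
\end{proof}

\subsection{The largest eigenvalue}
Fix $m_0\ge1$. For $|z|\le\rho$ define
\[
\lambda^<_z(\y)=\sup\{v\cdot A^<v:\ |v|\le1,\ v\text{ carried by }S(z,\Gamma^{m_0})\}.
\]

\begin{proposition}\label{p:form}
Let $\frac12\le p<1$. For all $R\ge R_0(p,m_0,c_0)$ and $|z|\le\rho$, there is a locally bounded, permutation invariant function $\VV_z$ on $\OO$ such that
\begin{align}
&\int f^2\VV_z\,d\pi_D\le\mathcal E(f)&&\text{for all }f\in C_0^\infty(\OO),\label{e:V1}\\
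&\VV_z\ge p\lambda^<_z-CL&&\text{at a.e.\ regular }\y.\label{e:V2}
\end{align}
\end{proposition}

\begin{proof}
The left side of \eqref{e:bochner} is nonnegative, so
\begin{equation}\label{e:witten}
\int v\cdot Av\,d\pi_D\le\frac12\int\sum_{a,b}\partial_av_b\,\partial_bv_a\,d\pi_D .
\end{equation}
We apply this to a regularized version of the top eigenvector. Define $\epsilon\in(0,\frac13]$ by $p=(1-\epsilon)/(1+\epsilon)$. In Steps 1--3, constants may depend on $m_0$.

\emph{Step 1: the test fields.}
For $0\le k\le k_0=\lceil L\rceil$ let $r_k=\Gamma^{m_0}+60k\Gamma$. Let $\chi_k$ be a smooth function with values in $[0,1]$ and $|\nabla\chi_k|\le2$, equal to $1$ on $S(z,r_k)$ and supported in $S(z,r_k+1)$. It acts on $(\R^d)^n$ by $v^i\mapsto\chi_k(y^i)v^i$. Put
\begin{gather*}
A_k=\chi_kA\chi_k,\qquad\lambda_k=\sup_{|v|\le1}v\cdot A_kv,\\
\delta_k=L^{-1/d}\wedge\min_{i\ne j}\big\{|y^{ij}|+\dist(y^i,S(z,r_k+50\Gamma))\big\}.
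\end{gather*}
The function $\delta_k$ is $3$-Lipschitz on $\OO$, and the points in $S(z,r_k+50\Gamma)$ are $\delta_k$-separated.

Fix $k<k_0$ and write $\delta=\delta_k$ and $q=L^{1/12}$. By (R2), we can choose a fixed power $\nu$ of $\Gamma$ such that, at regular $\y$, the space $\mathcal P$ of vectors carried by $S(z,r_k+1)$ has dimension at most $\nu/(2\Gamma)$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, set
\[
G=q\delta^dA_k,\qquad\mathcal Z^2=\nu+\|e^{G/2}-1\|_2^2,\qquad\Pi=(e^{G/2}-1)/\mathcal Z .
\]
Then $\Pi$ is locally Lipschitz on $\OO$ and $\|\Pi\|_2\le1$. We apply \eqref{e:witten} to the columns of $f\chi_k\Pi$ and add. On the right side only the coordinates of particles in $S(z,r_k+1)$ occur, and $\sigma=1$ there. We obtain
\begin{equation}\label{e:Uk}
\int f^2\,\mathcal U_k\,d\pi_D\le(1+\epsilon)\mathcal E(f),\qquad\text{where}\quad\mathcal U_k=\tr(\Pi A_k\Pi)-\frac1\epsilon\sum_a\|\partial_a(\chi_k\Pi)\|_2^2 .
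\end{equation}

\emph{Step 2: the gradient term.}
From now on $\y$ is regular, so $1/\Gamma\le\delta\le L^{-1/d}$. For $y^i\in S(z,r_k+1)$, the separation and (R2) give
\[
\sum_{j\ne i}|\nabla F^<(y^{ij})|\le C\delta^{-d}\log\Gamma,\qquad\sum_{j\ne i}|y^{ij}|^{-d-1}\le C\delta^{-d-1},
\]
where the sums include the points outside $D$. By (R3), the compression of $A$ to $\mathcal P$ has norm at most $C\delta^{-d}\log\Gamma$. In particular $\|G\|\le\Gamma$. For a constant vector $v\in\mathcal P$ we have
\[
\sum_a|\partial_a(Av)^i|^2\le C\Big(\sum_{j\ne i}|y^{ij}|^{-d-1}(|v^i|+|v^j|)\Big)^2 .
\]
Schur's test and the product rule now give $\sum_a|(\partial_aA_k)v|^2\le C\delta^{-2d-2}(\log\Gamma)^2|v|^2$. Since $|\nabla\delta|\le3$, it follows that
\[
\Big\|\sum_a(\partial_aG)^2\Big\|\le Cq^2(\log\Gamma)^2\delta^{-2}.
\]
Let $g_l$ be the eigenvalues of $G$. In an eigenbasis, the entries of $\partial_ae^{G/2}$ are those of $\partial_aG$ multiplied by $(e^{g_l/2}-e^{g_{l'}/2})/(g_l-g_{l'})$. Hence $\|\partial_ae^{G/2}\|_2^2\le\tr(e^G(\partial_aG)^2)$. The matrices $G$ and $\partial_aG$ vanish on $\mathcal P^\perp$, and the trace of $e^G$ on $\mathcal P$ is at most $2\mathcal Z^2$. Also $\|\partial_a\Pi\|_2\le\|\partial_ae^{G/2}\|_2/\mathcal Z$. Therefore
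\begin{equation}\label{e:grad}
\sum_a\|\partial_a(\chi_k\Pi)\|_2^2\le Cq^2(\log\Gamma)^2\delta^{-2}=CL^{3/10}\delta^{-2}\le CL^{-1/30}\delta^{-d}.
\end{equation}
The last step uses $\delta^{d-2}\le L^{-1/3}$, which is where $d\ge3$ enters.

\emph{Step 3: the main term.}
Put $g_*=q\delta^d\lambda_k$ and $h_l=e^{g_l/2}-1$. Then $e^{g_*}\le2\mathcal Z^2$ and
\[
\mathcal Z^2\{g_*-\tr(\Pi G\Pi)\}=\nu g_*+\sum_l(g_*-g_l)h_l^2 .
\]
We have $\nu g_*\le\nu\log\nu+e^{g_*}$. The terms with $g_*-g_l\le\log\nu$ add up to at most $\mathcal Z^2\log\nu$. Among the other terms, at most $\nu/(2\Gamma)$ are nonzero, and each is at most $2\Gamma(1+e^{g_*}/\nu)$. So the right side is at most $C\mathcal Z^2\log\nu$, and
\begin{equation}\label{e:mainterm}
\tr(\Pi A_k\Pi)\ge\lambda_k-Cq^{-1}(\log\Gamma)\,\delta^{-d}=\lambda_k-CL^{-1/60}\delta^{-d}.
\end{equation}

\emph{Step 4: Earnshaw's bound.}
We claim that
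\begin{equation}\label{e:earnshaw}
\delta_k^{-d}\le L+C(\lambda_{k+1}+1).
\end{equation}
If $\delta_k<L^{-1/d}$, there are points $y^i,y^j\in S(z,r_{k+1})$ with $|y^{ij}|\le\delta_k$. Test $A$ on vectors with $v^i=e/\sqrt2$, $v^j=\pm e/\sqrt2$ and all other components zero. This shows that the two symmetric $d\times d$ matrices $\frac12(A^{ii}+A^{jj})\pm A^{ij}$ have all eigenvalues at most $\lambda_{k+1}$. Their trace is $-\beta\kappa/2$, so their norms are at most $C(\lambda_{k+1}+1)$. Their difference has norm at least $c\delta_k^{-d}$, and \eqref{e:earnshaw} follows.

\emph{Step 5: summation.}
By \eqref{e:grad}--\eqref{e:earnshaw}, we have $\mathcal U_k\ge\lambda_k-\epsilon\lambda_{k+1}-L$ for large $R$. Define
\[
\VV_z=p\sum_{k<k_0}\epsilon^k\,\mathcal U_k .
\]
Then \eqref{e:V1} follows from \eqref{e:Uk}. The lower bounds telescope to $\VV_z\ge p(\lambda_0-\epsilon^{k_0}\lambda_{k_0})-2L$. By (R1) and (R3), $\lambda_{k_0}\le\Gamma^{d+1}\le\epsilon^{-k_0}$ and $\lambda_0\ge\lambda^<_z-C_1L$. This proves \eqref{e:V2}.
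\end{proof}

\begin{corollary}\label{c:FK}
For all non-random times $t_0<\dots<t_k$ and centers $z_1,\dots,z_k$ with $|z_l|\le\rho$,
\[
\E\exp\Big\{\sum_{l=1}^k\int_{t_{l-1}}^{t_l}\VV_{z_l}(\X^R_t)\,dt\Big\}\le1 .
\]
The same holds if some of the $\VV_{z_l}$ are replaced by $0$.
\end{corollary}

\begin{proof}
Condition as in (A2), and kill the diffusion when it leaves a relatively compact open subset of $\OO$. By \eqref{e:V1}, the corresponding Feynman--Kac semigroups are contractions of $L^2(\pi_D)$. The Markov property gives the bound for the killed process. Now exhaust $\OO$ and use monotone convergence.
\end{proof}

\begin{remark}\label{r:two}
For $d=2$, the error $\delta^{-2}$ in \eqref{e:grad} has the same order as the eigenvalue that we want to bound. Step 2 of the proof of Lemma~\ref{l:sep} also requires $d\ge3$. Our method therefore does not cover the planar gas.
\end{remark}

\section{Local stability modulo translations}\label{s:stab}

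For $Z=(Z^i)$ put $\osc_rZ=\max\{|Z^i-Z^j|:|x^i|,|x^j|\le r\}$. Let $a=1/(20(d+2))$.

\begin{proposition}\label{p:stab}
There is a constant $T_0\in(0,1]$, independent of $c_0$ and $T$, with the following property. Fix $t_0\in[0,T-T_0]$. Almost surely, for every $m$ and all large $R$, every $(R,m)$-solution $\Y$ satisfies, with $Z=\Y-\X^R$ and $\rho=R^{c_0}$,
\[
\osc_\rho Z_{t_0}\le\rho^{-1}\quad\Longrightarrow\quad\sup_{t_0\le t\le t_0+T_0}\osc_{\rho^a}Z_t\le\rho^{-a}.
\]
\end{proposition}

In this section we write $X^i=X^{R,i}$ and $I=\{i:|x^i|\le\rho\}$. We take $R$ so large that Lemmas~\ref{l:XR}--\ref{l:reg} apply. Then, for distinct $i,j\in I$,
\begin{equation}\label{e:apriori}
|X^i-x^i|,\ |Y^i-x^i|\le\Gamma,\qquad|X^{ij}|,\ |Y^{ij}|\ge1/\Gamma ,
\end{equation}
and a ball of radius $r\ge\Gamma$ contains at most $Cr^d$ of the points $x^i$, $i\in I$. The symbol $\Gamma^{O(1)}$ denotes a power of $\Gamma$ whose exponent depends only on $d$.

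\subsection{The equation for the difference}

\begin{lemma}\label{l:diff}
For a.e.\ $t$ and all $i\in I$,
\begin{equation}\label{e:Z}
\dot Z^i=\frac\beta2\sum_{j\in I\setminus\{i\}}\{F(Y^{ij})-F(X^{ij})\}+\Sigma Z^i+f+e^i,
\end{equation}
where the matrix $\Sigma$ and the vector $f=f(t)$ do not depend on $i$, $|\Sigma|\le C$, and $|e^i|\le\Gamma\la x^i\ra/\rho$.
\end{lemma}

\begin{proof}
The Brownian motions cancel, and $\Phi$ contributes $-\frac\beta2\nabla^2\Phi\,Z^i$. It remains to study
\[
D^i_\rho=\mathsf h_\rho(Y^i,\Y)-\mathsf h_\rho(X^i,\X^R).
\]
Put $f_\rho=\mathsf h_\rho(0,\Y)-\mathsf h_\rho(0,\X^R)$. For $|x^i|\le\rho/4$, we add and subtract $\mathsf h_\rho(Y^i,\X^R)$ and use \eqref{e:far}. This gives
\begin{equation}\label{e:Drho}
D^i_\rho=f_\rho+\Sigma_\rho Z^i+O(g\la x^i\ra/\rho).
\end{equation}
The same estimate with radius $4\rho$ gives $D^i_{4\rho}=f_{4\rho}+O(g)$ for all $i\in I$. By Lemma~\ref{l:sep}, a label with $\rho<|x^j|\le4\rho$ contributes at most $g\la x^{ij}\ra^{-d}$ to $D^i_\rho-D^i_{4\rho}$. It contributes at most $g\rho^{-d}$ to $f_\rho-f_{4\rho}$. Hence $D^i_\rho=f_\rho+O(g)$, and \eqref{e:Drho} holds for $\rho/4<|x^i|\le\rho$ as well.
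\end{proof}

\subsection{Weighted seminorms}
Put
\[
\Lambda=\Gamma^{2d+2},\qquad\ell_1=\Lambda^{2d+14},\qquad\ell_2=\Lambda^{3d+17},\qquad w(z)=\la z\ra^{-d-1/2}.
\]
Fix a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]^d$ and supported in $[-1,1]^d$. For $Q\in\Z^d$ and $V\in(\R^d)^I$, let $(\chi_QV)^i=\chi(x^i/\Lambda-Q)V^i$. We write $|\cdot|$ for the Euclidean norm on $(\R^d)^I$. For $J\in\Z^d$ define
\[
\|V\|_J=\sum_{Q\in\Z^d}w(Q-J)\,|\chi_QV|,\qquad N_J(t)=\min_{\xi\in\R^d}\|Z_t-\xi\|_J,
\]
where $\xi$ is identified with a constant vector. The functions $N_J$ are absolutely continuous, and $N_J\le\Lambda^d$ by \eqref{e:apriori}.

The long-range part of \eqref{e:Z} is $\frac\beta2\mathsf TZ$, where
\[
(\mathsf TV)^i=\sum_{j\in I}\mathsf T^{ij}(V^i-V^j),\qquad\mathsf T^{ij}=\int_0^1\nabla F^>(X^{ij}+uZ^{ij})\,du .
\]
The next lemma is a discrete version of the standard bound for a singular integral modulo constants.

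\begin{lemma}\label{l:CZ}
For all $V$ and $J$, we have $\min_\xi\|\mathsf TV-\xi\|_J\le CL\|V\|_J$.
\end{lemma}

\begin{proof}
Let $1_Q$ be the indicator of the labels with $x^i/\Lambda-Q\in[-\frac12,\frac12)^d$. There are at most $C\Lambda^d$ of them. Replacing $\chi_Q$ by $1_Q$ gives a norm equivalent to $\|\cdot\|_J$. The point $X^{ij}+uZ^{ij}$ lies within $2\Gamma$ of $x^{ij}$, so $|\mathsf T^{ij}|\le C(\Gamma+|x^{ij}|)^{-d}$ and $\sum_j|\mathsf T^{ij}|\le CL$. This handles the terms $\mathsf T^{ij}V^i$.

It remains to treat $U^i=\sum_j\mathsf T^{ij}V^j$. By linearity, we may assume that $V=1_PV$ and $|V|=1$, and we must find $\xi$ with $\|U-\xi\|_J\le CLw(P-J)$. By Schur's test, $|1_QU|\le CL$ for all $Q$, and $|1_QU|\le C|Q-P|^{-d}$ if $|Q-P|\ge10d$. Hence $\sum_Q|1_QU|\le CL$. If $|P-J|\le10d$, we take $\xi=0$.

Otherwise we take $\xi=\sum_j\nabla F^>(\Lambda J-x^j)V^j$, so that $|1_Q\xi|\le C|P-J|^{-d}$. The cubes with $|Q-J|\ge|P-J|/2$ contribute at most
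\[
CLw(P-J)+C|P-J|^{-d}\sum_{|Q-J|\ge|P-J|/2}w(Q-J)\le CLw(P-J).
\]
For the other cubes, the bound $|\nabla^2F^>(x)|\le C|x|^{-d-1}$ gives
\[
|1_Q(U-\xi)|\le C\la Q-J\ra|P-J|^{-d-1}.
\]
The sum of $w(Q-J)\la Q-J\ra$ over these cubes is at most $C|P-J|^{1/2}$. So they contribute at most $Cw(P-J)$.
\end{proof}

Call $Q$ \emph{inner} if $\Lambda|Q|\le\rho/2$. For inner $Q$, let $\lambda_Q(t)$ be the supremum of $v\cdot A^<(\X^R_t)v$ over the vectors $|v|\le1$ supported on the labels with $x^i/\Lambda-Q\in[-1,1]^d$. For the other $Q$, put $\lambda_Q=0$. By \eqref{e:apriori}, $0\le\lambda_Q\le\Lambda$.

\begin{lemma}\label{l:N}
For a.e.\ $t$ and all $J$,
\begin{equation}\label{e:N}
\dot N_J\le\Big\{CL+\max_{|Q-J|\le\ell_1}(\lambda_Q+C\Lambda N_Q)\Big\}N_J+\Lambda\sum_{|Q-J|>\ell_1}w(Q-J)N_Q+\Gamma^{O(1)}\Big(\frac{\la J\ra}\rho\Big)^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and let $V=Z_t-\xi$ attain the minimum in $N_J(t)$. Put
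\[
\mathsf G^i=\frac\beta2\sum_{j\in I\setminus\{i\}}\{F^<(Y^{ij})-F^<(X^{ij})\}.
\]
To bound the right derivative of $N_J$, we may let $\xi$ move with any velocity. By Lemmas~\ref{l:diff} and~\ref{l:CZ}, we can choose it so that $\dot V=\mathsf G+U+e$ with $\|U\|_J\le CLN_J$. The right derivative of $|\chi_QV|$ is at most $D_Q+|\chi_QU|+|\chi_Qe|$, where $D_Q$ is the one-sided derivative of the norm at $\chi_QV$ in the direction $\chi_Q\mathsf G$.

Each label interacts through $F^<$ with at most $C\Gamma^d$ labels, all satisfying $|x^{ij}|\le42\Gamma$. Outside $S_{1/\Gamma}$, the function $F^<$ agrees with a function whose first and second derivatives are bounded by $C\Gamma^d$ and $C\Gamma^{d+1}$. Since $\mathsf G$ depends on $Z$ only through the differences $Z^{ij}$, we get
\begin{equation}\label{e:crude}
D_Q\le|\chi_Q\mathsf G|\le\Lambda N_Q .
\end{equation}
Now let $Q$ be inner, and let $V_Q$ be the restriction of $V$ to the labels with $x^i/\Lambda-Q\in[-2,2]^d$. For these labels $|Z^{ij}|\le CN_Q$. Taylor's formula and the Lipschitz continuity of $\chi$ give
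\[
|\chi_Q(\mathsf G-A^<V)|\le\Lambda N_Q|V_Q|,\qquad|\chi_QA^<V-A^<\chi_QV|\le C\Gamma^{2d+1}\Lambda^{-1}|V_Q|\le|V_Q| .
\]
Therefore
\begin{equation}\label{e:fine}
D_Q\le\lambda_Q|\chi_QV|+(1+\Lambda N_Q)|V_Q| .
\end{equation}
We use \eqref{e:fine} for the inner cubes with $|Q-J|\le\ell_1$, and note that $\sum_Qw(Q-J)|V_Q|\le CN_J$. For all other cubes we use \eqref{e:crude}.

Finally, $|\chi_Qe|\le\Gamma^{O(1)}(\la Q\ra/\rho)^{1/8}$ for all $Q$, and $\Lambda N_Q$ obeys the same bound when $Q$ is not inner. Since $\sum_Qw(Q-J)\la Q\ra^{1/8}\le C\la J\ra^{1/8}$, we obtain \eqref{e:N}.
\end{proof}

\subsection{Removal of the quadratic term}
We now cap $N_J$ and take a slowly varying envelope. For $z\in\Z^d$ put
\[
\psi(N)=\frac N{\Lambda^{-2}+N},\qquad W_z=\max_{J\in\Z^d}e^{-|J/\ell_2-z|}\,\psi(N_J),\qquad\bar\lambda_z=\max_{|Q/\ell_2-z|\le2\Gamma}\lambda_Q .
\]
Below, $*$ denotes convolution on $\Z^d$.

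\begin{lemma}\label{l:W}
For a.e.\ $t$ and all $z$,
\begin{equation}\label{e:W}
\dot W_z\le(CL+\bar\lambda_z)W_z+\Lambda^{-3}(w*W)_z+s_z,\qquad s_z=\Gamma^{O(1)}(\la z\ra/\rho)^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
The function $W_z$ is absolutely continuous, being a Lipschitz function of $Z$. For a.e.\ $t$ we have $\dot W_z=e^{-|J/\ell_2-z|}\psi'(N_J)\dot N_J$, where $J$ is any maximizer. We insert \eqref{e:N} and use the inequalities
\[
N\psi'\le\psi,\qquad N^2\psi'\le\Lambda^{-2}\psi,\qquad\psi'\le\Lambda^2,\qquad N\le2\Lambda^d\psi,\qquad\psi(2N)\ge\big(1+\tfrac13\Lambda^{-d-2}\big)\psi(N),
\]
which hold for $0\le N\le\Lambda^d$.

If $|Q-J|\le\ell_1$, maximality gives $\psi(N_Q)\le\exp(\Lambda^{-d-3})\psi(N_J)\le\psi(2N_J)$. Hence $N_Q\le2N_J$, and the quadratic term of \eqref{e:N} contributes at most $C\Lambda^{-1}W_z$.

If $|J/\ell_2-z|\le\Gamma$, the numbers $\lambda_Q$ in \eqref{e:N} are at most $\bar\lambda_z$. Otherwise they contribute at most $\Lambda e^{-\Gamma}\le\rho^{-1}$, which we include in $s_z$.

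In the sum over $|Q-J|>\ell_1$, we group the cubes according to a point $z'\in\Z^d$ nearest to $Q/\ell_2$. In the group of $z'$ we have $N_Q\le C\Lambda^dW_{z'}$, and the sum of $w(Q-J)$ is at most $C\ell_1^{-1/2}w(z'-J/\ell_2)$. Moreover,
\[
e^{-|J/\ell_2-z|}\,w(z'-J/\ell_2)\le Cw(z'-z).
\]
So this sum contributes at most $C\Lambda^{d+3}\ell_1^{-1/2}(w*W)_z\le\Lambda^{-3}(w*W)_z$. The last term of \eqref{e:N} is absorbed in $s_z$.
\end{proof}

\subsection{Fractional moments: Proof of Proposition \ref{p:stab}}
Assume that $\osc_\rho Z_{t_0}\le\rho^{-1}$. Then $W_z(t_0)\le s_z$, after increasing the exponent in $s_z$ if necessary. Put $M=\lceil\Lambda\rceil$ and $t_k=t_0+kT_0/M$ for $0\le k\le M$.

We have $W\le w*W$, $w*w\le Cw$ and $w*s\le Cs$. So \eqref{e:W} implies $\frac d{dt}(w*W)\le C\Lambda\,w*W+Cs$, and
\begin{equation}\label{e:step0}
W(t)\le w*W(t)\le C\{w*W(t_k)+s\},\qquad t_k\le t\le t_{k+1}.
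\end{equation}
Inserting this into \eqref{e:W} gives
\begin{equation}\label{e:step}
W_z(t_{k+1})\le\exp\Big\{\int_{t_k}^{t_{k+1}}(CL+\bar\lambda_z)\,dt\Big\}\Big\{W_z(t_k)+C\Lambda^{-3}(w*W(t_k))_z+Cs_z\Big\}.
\end{equation}

Take $p=1-1/(8d)$. Then $p(d+\frac12-\frac18)>d$, so that $\sum_zw(z)^p\la z\ra^{p/8}<\infty$. Consequently the kernel $\varpi=\delta_0+(C\Lambda^{-3}w)^p$ satisfies
\begin{equation}\label{e:kernel}
\varpi*s^p\le(1+1/M)\,s^p .
\end{equation}

Choose $m_0$ with $\Gamma^{m_0}=\Lambda^{3d+19}$. If $|\Lambda\ell_2z|\le\rho$, all particles involved in $\bar\lambda_z$ lie in $S(\Lambda\ell_2z,\Gamma^{m_0})$, and we put $\bar\VV_z=\VV_{\Lambda\ell_2z}$. Otherwise $\bar\lambda_z=0$, and we put $\bar\VV_z=0$. By Lemma~\ref{l:reg} and \eqref{e:V2},
\begin{equation}\label{e:lamV}
p\bar\lambda_z(t)\le\bar\VV_z(\X^R_t)+CL\qquad\text{for a.e. }t .
\end{equation}
The exceptional set in \eqref{e:V2} is harmless, since the process a.s.\ spends no time in a $\pi_D$-null set. Define random variables by $\Theta_0=s^p$ and
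\[
\Theta_{k+1}(z)=\exp\Big\{\int_{t_k}^{t_{k+1}}\big(C_2L+\bar\VV_z(\X^R_t)\big)dt\Big\}\big\{(\varpi*\Theta_k)(z)+C_2s_z^p\big\},
\]
where $C_2$ is a large constant. They depend on $\X^R$ and not on $\Y$. The function $u\mapsto u^p$ is subadditive, so \eqref{e:step}, \eqref{e:lamV} and induction give $W_z(t_k)^p\le\Theta_k(z)$. By \eqref{e:step0},
\[
\sup_{t_0\le t\le t_0+T_0}W_0(t)^p\le\Theta:=C\sum_{k\le M}\sum_zw(z)^p\{\Theta_k(z)+s_z^p\}.
\]

When the recursion is expanded, $\Theta_k(z)$ becomes a sum over lattice paths, and the random factor of each path has mean at most $1$ by Corollary~\ref{c:FK}. With \eqref{e:kernel} this gives $\E\Theta_k(z)\le CM\rho^{C_2T_0}s_z^p$. Choose $T_0=1/(100C_2)$. Since $p/8\ge23/192$, we get, for large $R$,
\[
\E\Theta\le\Gamma^{O(1)}\rho^{C_2T_0-p/8}\le\rho^{-1/10}.
\]
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $\Theta\le\rho^{-1/20}$ for all large $R$.

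On this event, $\psi(N_0)\le W_0\le W_0^p\le\rho^{-1/20}$ throughout the time interval, and so $N_0\le2\Lambda^{-2}\rho^{-1/20}$. A label with $|x^i|\le\rho^a$ belongs to a cube with $\la Q\ra\le\rho^a$. Therefore
\[
\osc_{\rho^a}Z\le2\rho^{a(d+1/2)}N_0\le\rho^{-a},
\]
which completes the proof.\qed

\section{Unique strong solutions: Proof of Theorems \ref{t:main} and \ref{t:rate}}\label{s:proof}

It suffices to consider $T=kT_0$ with $k\in\N$. We apply Proposition~\ref{p:stab} successively with $t_0=jT_0$ and $c_0=a^{j+1}$, for $0\le j<k$. The hypothesis holds for $j=0$ because $Z_0=0$, and each conclusion is the next hypothesis. Put $c_1=a^{k+1}$. Then a.s., for every $m$ and all large $R$,
\begin{equation}\label{e:key}
\sup_{t\le T}\osc_{R^{c_1}}(\Y_t-\X^R_t)\le R^{-c_1}\qquad\text{for every $(R,m)$-solution }\Y .
\end{equation}

\subsection{Convergence of the finite-domain dynamics}
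Let $Z=\X^{2R}-\X^R$, $r=R^{c_1}/2$ and $\phi=\theta(\cdot/r)$. If $\Y$ is either $\X^R$ or $\X^{2R}$, then \eqref{e:XRdisp} gives
\[
\Big|\sum_i\phi(x^i)\,\bb(Y^i_t,\mathsf Y_t)\Big|\le\Big|\sum_i\phi(Y^i_t)\,\bb(Y^i_t,\mathsf Y_t)\Big|+g\,r^{d-1}\,\Xi(\mathsf Y_t).
\]
We integrate over $[0,T]$ and use stationarity, \eqref{e:ward}, \eqref{e:XRdisp} and the Borel--Cantelli lemma. It follows that a.s., for large $R$,
\[
\sup_{t\le T}\Big|\sum_i\phi(x^i)Z^i_t\Big|\le r^{d-1/2}.
\]
By (A1), $\liminf_{r\to\infty}r^{-d}\sum_i\phi(x^i)>0$. Together with \eqref{e:key}, this gives, for large $R$,
\[
\max_{|x^i|\le R^{c_1}}\sup_{t\le T}|X^{2R,i}_t-X^{R,i}_t|\le R^{-c_1/3}.
\]
Summing over dyadic $R$, we see that each $X^{R,i}$ converges a.s., locally uniformly in time, to a path $X^i$. The bound of Theorem~\ref{t:rate} holds with $c=c_1/4$.

\subsection{The limit is a tempered strong solution}
The limit $\X$ is adapted because each $\X^R$ is. For a label with $|x^i|$ large, take the smallest $R$ with $R^c\ge|x^i|$. Then $\sup_{t\le T}|X^i_t-x^i|\le1+\gamma(R)^3$, and \eqref{e:temp} follows. For fixed $i\ne j$, Lemma~\ref{l:sep} gives $|X^{ij}_t|\ge1/g-2R^{-c}>0$ for large $R$. So the paths never meet.

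By \eqref{e:XRdisp}, the labels with $|x^i|>R^c$ eventually stay outside any fixed ball. Hence $\mathsf X^R_t\to\mathsf X_t$ vaguely, and $\mathsf X$ is stationary and reversible with one-time law $\mu$.

Fix $i$ and $t$. For each $\ell$, the truncated sum in \eqref{e:b} at $(X^{R,i}_t,\mathsf X^R_t)$ converges a.s.\ to the one at $(X^i_t,\mathsf X_t)$. All these configurations have law $\mu$. By summability, the remainders therefore tend to $0$ in probability as $\ell\to\infty$, uniformly in $R$. So $\bb(X^{R,i}_t,\mathsf X^R_t)\to\bb(X^i_t,\mathsf X_t)$ in probability.

On the event $\{\sup_{R}\sup_{t\le T}|X^{R,i}_t|\le n\}$ these drifts are bounded by $\gamma(n)\Xi(\mathsf X^R_t)$. This family is uniformly integrable with respect to time and probability, and the events exhaust the probability space as $n\to\infty$. We may thus pass to the limit in \eqref{e:XR}, and $\X$ solves \eqref{e:isde}.

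\subsection{Uniqueness}
Fix a sample for which all of the above holds, and let $\Y$ be any tempered solution. Letting $R\to\infty$ in \eqref{e:key}, we find that $Y^i_t-X^i_t=\xi_t$ does not depend on $i$. The function $\xi$ is absolutely continuous, $\xi_0=0$, and for a.e.\ $t$
\[
\frac2\beta\,\dot\xi_t=-\nabla^2\Phi\,\xi_t+\lim_{\ell\to\infty}\sum_{j\ne1}\Big\{\theta\Big(\frac{X^j_t+\xi_t}\ell\Big)-\theta\Big(\frac{X^j_t}\ell\Big)\Big\}F(X^{1j}_t).
\]
For large $\ell$, the sum has at most $C\ell^d$ nonzero terms, and each is at most $C|\xi_t|\ell^{-d}$. Hence $|\dot\xi|\le C|\xi|$, and $\xi=0$. This completes the proof of Theorems~\ref{t:main} and~\ref{t:rate}.\qed

\subsection{Proof of Corollary \ref{c:weak}}
The initial value $\Y_0$ is independent of $\B$, so Theorem~\ref{t:main} applies to a.e.\ sample. This settles (a). Under (b), put $M_i=\sup_{t\le T}|Y^i_t-x^i|$. By \eqref{e:isde} and \eqref{e:G3},
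\[
M_i\le\gamma(|x^i|)^mT^{2/5}+\frac\beta2\,\gamma(|x^i|+M_i)\int_0^T\Xi(\mathsf Y_t)\,dt .
\]
Since $\gamma$ is sublinear, this gives $M_i=O(\la x^i\ra)$, and inserting this bound yields \eqref{e:temp}. Finally, (c) implies (b) by H\"older's inequality, because $\Xi$ has all moments under $\mu$.\qed

\section{Appendix: Proof of Proposition \ref{p:per}}

Here $\E$ denotes expectation under $\mu^N$, and the constants do not depend on $N$. For a test function $\phi$, put $\phi_\ell=\ell^{-d}\phi(\cdot/\ell)$. Let $\eta=-c_d^{-1}\nabla\theta\cdot F$, which is a smooth radial probability density. By Newton's theorem, $F-\eta_\ell*F=F^\ell$, where $F^\ell=\theta(\cdot/\ell)F$. The periodic field $\mathbf E=-\sum_{j\le N}\nabla G_N(\cdot-x^j)$ satisfies
\begin{equation}\label{e:E}
\dv\mathbf E=c_d(\sss-1),\qquad\mathbf E=F^\ell*\sss+\eta_\ell*\mathbf E .
\end{equation}
The second identity holds because both sides are periodic gradient fields with mean zero and the same divergence.

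\emph{Step 1: energy.}
Let $H_N=\sum_{i<j}G_N(x^{ij})$. Since $G_N$ has mean zero, Jensen's inequality gives $e^{\beta\E H_N}\le\E e^{\beta H_N}\le1$. The function $\Psi_1=\Psi-\eta*\eta*\Psi$ is nonnegative, vanishes outside $S_4$, and is comparable to $\Psi$ near $0$. The difference $G_N-\eta*\eta*G_N$ is the periodization of $\Psi_1$ minus $N^{-1}\int\Psi_1$. Also $\eta*\eta*G_N(0)\le C$. With $\mathbf E_1=\eta*\mathbf E$, we obtain Onsager's inequality on the torus:
\[
H_N\ge\frac1{2c_d}\int|\mathbf E_1|^2+\sum_{i<j}\Psi_1(x^{ij})-CN .
\]
We take expectations and use translation invariance. The pair term bounds the second moment of the number of points in a small ball, and hence in any fixed ball. Thus
\begin{equation}\label{e:energy}
\E|\mathbf E_1(0)|^2+\E\,\sss(S_1)^2+\E\sum_{x\in\sss\cap S_1}\ \sum_{y\in\sss,\ 0<|x-y|\le4}\Psi(x-y)\le C .
\end{equation}
In particular, $\E|\mathbf E(0)|\le C$ by \eqref{e:E}, and $\mu$ has no multiple points.

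\emph{Step 2: averages of the field.}
We claim that, for $\phi\in C_0^\infty(\R^d)$, $\ell\ge1$ and $N$ large,
\begin{equation}\label{e:avgE}
\E\Big|\int\phi_\ell\,\mathbf E\Big|\le\frac{C_\phi}\ell .
\end{equation}
Write $\simeq$ for equality up to an error of mean size at most $C_\phi/\ell$. Put $\varrho=\eta*\sss$. Then
\[
c_d(\varrho-1)\mathbf E_1=\dv\big(\mathbf E_1\otimes\mathbf E_1-\tfrac12|\mathbf E_1|^2\,\mathrm{Id}\big).
\]
This identity and \eqref{e:energy} give
\[
\int\phi_\ell\,\mathbf E\simeq\int\phi_\ell\,\mathbf E_1\simeq\int\phi_\ell\,\varrho\,\mathbf E_1\simeq\sum_i\phi_\ell(x^i)(\eta*\mathbf E_1)(x^i)=\sum_i\phi_\ell(x^i)\Big\{b^i+\sum_{j\ne i}\nabla\Psi_1(x^{ij})\Big\},
\]
where $b^i=-\sum_{j\ne i}\nabla G_N(x^{ij})$. Since $\nabla\Psi_1$ is odd, we may replace $\phi_\ell(x^i)$ by $\frac12(\phi_\ell(x^i)-\phi_\ell(x^j))$ in the double sum. So the double sum is $\simeq0$ by \eqref{e:energy}.

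Finally, we repeat the proof of \eqref{e:ward} on the torus. Since $\Delta G_N=c_d/N$ away from $0$, the Hessian term is
\[
\frac{c_d}N\sum_{i<j}(\phi_\ell(x^i)-\phi_\ell(x^j))^2\le c_d\sum_i\phi_\ell(x^i)^2 .
\]
Hence $\sum_i\phi_\ell(x^i)b^i\simeq0$, and \eqref{e:avgE} follows.

\emph{Step 3: summability and density.}
The function $\ell\partial_\ell\eta_\ell$ is again of the form $\phi_\ell$, and $|\nabla\eta_\ell|\le C\ell^{-d-1}$. So \eqref{e:avgE} and the bound on $\E|\mathbf E(0)|$ give, for $\ell_0\ge r\ge1$ and $N$ large,
\begin{equation}\label{e:tail}
\E\sup_{\ell_0\le\ell\le2\ell_0}\ \sup_{S_r}|\eta_\ell*\mathbf E|\le\frac{C_r}{\ell_0},\qquad\E\sup_{\ell_0\le\ell\le2\ell_0}\Big|\int\phi_\ell\,d\sss-\int\phi\Big|\le\frac{C_\phi}{\ell_0}.
\end{equation}
The second bound uses $c_d(\int\phi_\ell\,d\sss-\int\phi)=-\int\nabla\phi_\ell\cdot\mathbf E$. By \eqref{e:E}, the first bound also holds for $(F^\ell-F^{\ell_0})*\sss$, which is a continuous local function of $\sss$. These bounds pass to $\mu$, and they are summable over dyadic $\ell_0$.

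Thus, for $\mu$-a.e.\ $\sss$, the sums $F^\ell*\sss$ converge locally uniformly, and $\int\phi_\ell\,d\sss\to\int\phi$ for every continuous $\phi$ with compact support. The intensity of $\mu$ is at most $1$, so (A1) holds. Moreover, locally uniformly in $u$,
\begin{equation}\label{e:center}
\sum_{y\in\sss}\Big\{\theta\Big(\frac y\ell\Big)-\theta\Big(\frac{y-u}\ell\Big)\Big\}F(u-y)\longrightarrow-\int(u\cdot\nabla\theta)F\,dy=\frac{c_d}d\,u=\nabla\Phi(u).
\end{equation}
So $\sss$ is summable and $\bb(u,\sss)=\lim_\ell\sum_{y\ne u}F^\ell(u-y)$. Displacements of size $o(|x^i|)$ preserve the convergence $\int\phi_\ell\,d\sss\to\int\phi$, and hence \eqref{e:center}. This proves the equivalence of \eqref{e:isde} and \eqref{e:trans}.

\emph{Step 4: conditional laws.}
Fix a ball $D$. We consider three kernels that resample the points in $D$ and keep their number. The kernel $\mathcal K^N$ uses the conditional law of $\mu^N$. The kernel $\mathcal K_\ell$ uses the pair potential $\Psi$ and the exterior force $F^\ell*\sss|_{D^c}$. The kernel $\mathcal K$ uses \eqref{e:H}. By \eqref{e:E}, the exterior force of $\mathcal K^N$ on $D$ is, for large $N$,
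\[
F^\ell*\sss|_{D^c}+\eta_\ell*\mathbf E+\sum_{y\in\sss\cap D}\eta_\ell*\nabla G_N(\cdot-y).
\]
By scaling, $G_N-\Psi\to0$ locally in $C^1$. Also $\eta_\ell*F=0$ on $S_\ell$. So, when $\ell$ exceeds the diameter of $D$, each term of the last sum tends to $0$ as $N\to\infty$. With \eqref{e:tail} this gives
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}\E\|\mathcal K^N(\sss,\cdot)-\mathcal K_\ell(\sss,\cdot)\|_{\rm TV}=0 .
\]
Let $f$ be bounded and continuous. Then $\mathcal K_\ell f$ is continuous at every configuration with no point on $\partial D$, and hence $\mu$-a.e. Since $\mu^N\mathcal K^N=\mu^N$, we get $\mu(f)=\lim_\ell\mu(\mathcal K_\ell f)$. By Step 3 this limit is $\mu(\mathcal Kf)$. Thus $\mu\mathcal K=\mu$, which is (A2).\qed

\end{document}
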